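# The exact Hannan-type condition for the Hölderian invariance principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giraudo proved the invariance principle in the Hölder space of exponent $1/2-1/p$ for stationary sequences whose martingale projections have summable $L^p$ norms. We show that it suffices for the sum of the quantile functions of the projections to belong to $L^p(0,1)$. This condition is exact: whenever it fails, there is an ergodic counterexample with the same quantile functions. We obtain the exact condition for a general class of moduli, including moduli close to Lévy's. We also give a version with conditional variances, and we weaken the Hölderian Maxwell–Woodroofe condition.

## 1. Setting and known results

Let $T$ be an invertible, bimeasurable, measure-preserving map of a probability space, and let $\mathcal F_i=T^{-i}\mathcal F_0$ be an increasing filtration. Put $E_i=\mathbb E(\cdot\mid\mathcal F_i)$ and $P_i=E_i-E_{i-1}$. For $X\in L^2$ let
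$$X_t=X\circ T^t,\qquad S_k=X_1+\dots+X_k,\qquad R_k=E_0S_k+(S_k-E_kS_k).$$
Call $X$ *regular* if $X=\sum_{i\in\mathbb Z}P_iX$ in $L^2$. Let $W_n$ be the polygonal line on $[0,1]$ with vertices $(k/n,S_k/\sqrt n)$.

For a modulus $\rho$ and $2<r\le\infty$, set
$$\omega_r(x,h)=\sup_{0\le t\le h}\|x(\cdot+t)-x\|_{L^r(0,1-t)}.$$
Let $\mathcal B^r_\rho$ be the space of $x\in L^r(0,1)$ with $\omega_r(x,h)=o(h^{1/r}\rho(h))$, normed by $\|x\|_r+\sup_{h\le 1}\omega_r(x,h)/(h^{1/r}\rho(h))$. Then $\mathcal H_\rho:=\mathcal B^\infty_\rho$ is the usual separable Hölder space.

Throughout, $p>2$ and $\alpha=1/2-1/p$. For $\rho(h)=h^\alpha$ we write $\mathcal H_\alpha$ and $\mathcal B^r_\alpha$. The Besov space $\mathcal B^r_\alpha$ embeds continuously in $\mathcal H_\alpha$.

The *invariance principle* (IP) holds in one of these spaces if $W_n$ converges in law there to $\sqrt\eta\,B$. Here $\eta=\lim n^{-1}\mathbb E(S_n^2\mid\mathcal I)$, $\mathcal I$ is the invariant $\sigma$-field, and $B$ is a Brownian motion independent of $\eta$.

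The best previous results that I know of are the following.

* For centered i.i.d. sequences, the IP in $\mathcal H_\alpha$ is equivalent to $x^p\mathbb P(|X|>x)\to0$ (Račkauskas and Suquet [RS]).
* Giraudo [G1] showed by an example that this is insufficient for martingale differences. He proved that it becomes sufficient if also $E_{-1}X^2\in L^{p/2}$ (his Theorem 2.2). He deduced the IP in $\mathcal H_\alpha$ for regular adapted $X$ (his Theorem 2.6) under
$$\sum_i\|P_iX\|_p<\infty.\tag{H}$$
* Giraudo and Sharipov [GS] recently obtained the IP in $\mathcal B^r_\alpha$, $p<r<\infty$, for regular $X$, still under (H).
* Giraudo [G3] proved the IP in $\mathcal H_\alpha$ under the Maxwell–Woodroofe condition in $L^p$. By subadditivity [PU, Lemma 2.7], it can be written as
$$\|X\|_p+\sum_{j\ge0}2^{-j/2}\|R_{2^j}\|_p<\infty.\tag{MW}$$
* For martingale differences and $\rho(h)=\sqrt{h\log(c/h)}\,L(1/h)$, with $L\to\infty$ slowly varying, Giraudo [G4] proved tightness in $\mathcal H_\rho$ under
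$$\sum_j2^j\,\mathbb P(|X|>\varepsilon L(2^j))<\infty\quad\text{for all }\varepsilon>0.\tag{L}$$

## 2. New results

The *quantile function* of $Y$ is $Q_Y(u)=\inf\{x\ge0:\mathbb P(|Y|>x)\le u\}$, $0<u<1$. We write Leb for Lebesgue measure on $(0,1)$.

Call $\rho$ *admissible* if, up to a factor bounded above and below,
$$\rho(h)=\sqrt h\,g(\log(1/h)),\qquad g(s)=\exp\int_0^s\theta(y)\,dy,$$
where $g(s)/\sqrt s\to\infty$ and, for some constants $b<1/2$ and $K\ge1$,
$$0<\theta\le b,\qquad \theta(s')\le K\theta(s)\quad\text{for }s\le s'.\tag{1}$$
The bounded factor affects none of our statements, so we take it equal to $1$. By Karamata's representation, all regularly varying moduli with index in $(0,1/2)$ are admissible. So are the moduli in the table below. Define
$$\psi(t)=\sqrt t\,\rho(1/t)=g(\log t),\qquad \Psi(z)=\sup_{t\ge1}\,t\,e^{-\psi(t)^2/z^2},$$
with $\Psi(0)=0$ and $\Psi(\infty)=\infty$. For nonincreasing $f:(0,1)\to[0,\infty]$, consider the condition
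$$\int_0^1\Psi(\lambda f(u))\,du<\infty\quad\text{for all }\lambda>0.\tag{$M_\rho$}$$
For $s\ge0$, we have $\Psi(z)\le e^s$ if and only if $z\le\inf_{y>0}g(s+y)/\sqrt y$. Minimizing in $y$ gives these explicit forms.

| $\rho(h)$ | Condition $(M_\rho)$ |
|---|---|
| $h^{1/2-1/p}$ | $f\in L^p(0,1)$ |
| $\sqrt h\,\log^\beta(e/h)$, $\beta>1/2$ | $\int_0^1\exp(\lambda f^{2/(2\beta-1)})<\infty$ for all $\lambda>0$ |
| $\sqrt h\,\exp(\log^\beta(e/h))$, $0<\beta<1$ | $\sum_j2^j\,\mathrm{Leb}\{f>\varepsilon j^{(\beta-1)/2}\psi(2^j)\}<\infty$ for all $\varepsilon>0$ |

**Theorem 1.** *Let $\rho$ be admissible, and let $(Q_i)_{i\in\mathbb Z}$ be quantile functions with $\sum_i\int_0^1Q_i^2<\infty$. The following are equivalent.*

*(a) The function $Z=\sum_iQ_i$ satisfies $(M_\rho)$.*

*(b) Every regular $X$, on any system, with $Q_{P_iX}=Q_i$ for all $i$ satisfies the IP in $\mathcal H_\rho$.*

*(c) For every such $X$ on an ergodic system, $(W_n)$ is tight in $\mathcal H_\rho$.*

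*For $\rho(h)=h^\alpha$, one may replace $\mathcal H_\alpha$ by $\mathcal B^r_\alpha$ for any $r>p$.*

Thus (H) can be replaced, in both [G1] and [GS], by
$$\int_0^1\Big(\sum_iQ_{P_iX}(u)\Big)^p\,du<\infty,\tag{2}$$
and no weaker condition on the laws of the $|P_iX|$ suffices. By Minkowski's inequality, (H) implies (2). While (H) requires $(\|P_iX\|_p)\in\ell^1$, condition (2) is compatible with any $\ell^p$ sequence of norms (Section 7).

Theorem 1 also gives new information for martingale differences. Every law of $|X|$ with finite second moment and infinite $p$-th moment admits a counterexample in $\mathcal H_\alpha$. For the third modulus in the table, the threshold $L(2^j)$ in (L) is raised to the exact one, $j^{\beta/2}L(2^j)$.

The next theorem extends [G1, Theorem 2.2], which is the case $X=P_0X$, $r=\infty$.

**Theorem 2.** *Let $X$ be regular and put $\sigma_i=(E_{i-1}[(P_iX)^2])^{1/2}$. Suppose that*
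$$Z(u):=\sum_iQ_{P_iX}(u)=o(u^{-1/p})\ \text{ as }u\to0,\qquad \Sigma:=\sum_iQ_{\sigma_i}\in L^p(0,1).$$
*Then the IP holds in $\mathcal B^r_\alpha$ for all $p<r\le\infty$.*

Condition (MW) can be weakened in the same way as (H).

**Theorem 3.** *Let $\rho$ be admissible and $X\in L^2$. If*
$$\widetilde Z=Q_X+\sum_{j\ge0}2^{-j/2}Q_{R_{2^j}}$$
*satisfies $(M_\rho)$, the IP holds in $\mathcal H_\rho$. If $\widetilde Z\in L^p(0,1)$, it holds in $\mathcal B^r_\alpha$ for all $p<r\le\infty$.*

**Corollary 4.** *Let $X$ be $\mathcal F_0$-measurable. Let $1=a_0\ge a_1\ge\dots\ge0$ satisfy $\|E_0X_i\|_1\le4\int_0^{a_i}Q_X$. If*
$$\sum_{i\ge0}(i+1)^{p/2-1}\int_0^{a_i}Q_X^p(u)\,du<\infty,$$
*then the IP holds in $\mathcal B^r_\alpha$ for all $p<r\le\infty$.*

For centered $X$, Rio's covariance inequality [R1] allows $a_i$, $i\ge1$, to be the strong mixing coefficient between $\mathcal F_0$ and $X_i$. The corollary is then an $L^p$ analogue of the Doukhan–Massart–Rio condition [DMR]. For bounded $X$ it asks that $\sum i^{p/2-1}a_i<\infty$. The mixing criteria of [G2, DM] require the rate $o(i^{1-p})$ in that case.

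## 3. Tools

We use the following known fact.

**Fact.** The finite-dimensional distributions of $W_n$ converge to those of $\sqrt\eta B$ in each of these cases:

* $X$ is regular and $\sum_i\|P_iX\|_2<\infty$ [DMV];
* $X\in L^2$ and $\sum_j2^{-j/2}\|R_{2^j}\|_2<\infty$ [PU, V].

Regularity is immaterial in the second case, since the partial sums of $X-\sum_iP_iX$ have $L^2$ norm at most $\|R_n\|_2=o(\sqrt n)$.

Let $\mathbb D=\{1,2,4,\dots\}$. A *dyadic block* is an integer interval $I=(lk,(l+1)k]$ with $k\in\mathbb D$. Write $S_I=\sum_{t\in I}X_t$. Constants $C$ may change from line to line.

### Tightness

The first lemma is a variant of the dyadic criteria in [RS, G2, GS]. Let $\varphi_r(y)=\min(1,y^r)$ for $r<\infty$, and $\varphi_\infty(y)=\mathbf 1_{y>1}$.

**Lemma 5.** *Let $\rho$ be admissible and $2<r\le\infty$. Assume that the finite-dimensional distributions converge as in the Fact, and that for every $\varepsilon>0$*
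$$\lim_{\delta\to0}\limsup_{n\to\infty}\sum_{k\in\mathbb D,\,k\le n\delta}\frac nk\,\mathbb E\,\varphi_r\Big(\frac{|S_k|}{\varepsilon\sqrt k\,\psi(n/k)}\Big)=0.\tag{3}$$
*Then the IP holds in $\mathcal B^r_\rho$.*

*Proof.* Let $n'\in\mathbb D\cap[n,2n)$. Continue the polygonal line $W_n$ to $[0,n'/n]$, and put $\rho(h)=\sqrt h$ for $h>1$. For $k\in\mathbb D$ with $k\le n'$, let $A_k$ be the $\ell^r$ norm of the family $S_I/(\sqrt n\,\rho(k/n))$, indexed by the dyadic blocks of length $k$ in $(0,n']$.

We have $\sqrt n\,\rho(k/n)=\sqrt k\,\psi(n/k)$. Also, $\|(y_I)\|_{\ell^r}>1$ implies $\sum_I\varphi_r(|y_I|)\ge1$. So (3), stationarity and Markov's inequality give
$$\lim_{\delta\to0}\limsup_n\mathbb P\Big(\max_{k\le n\delta}A_k>\varepsilon\Big)=0.$$
For fixed $\delta$, the variable $\max_{k>n\delta}A_k$ is bounded in probability, because it involves boundedly many blocks and $S_k/\sqrt k$ converges in law.

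Let $W^{(k)}$ interpolate $W_n$ linearly at the multiples of $k/n$. Put $\Delta_k=W^{(k)}-W^{(2k)}$ for $k<n'$, and $\Delta_{n'}=W^{(n')}$, so that $W_n=\sum_k\Delta_k$. For $k<n'$, the function $\Delta_k$ consists of disjoint tents of width $2k/n$ and heights $(S_{I'}-S_{I''})/(2\sqrt n)$, where $I',I''$ are the halves of a dyadic block of length $2k$. The function $\Delta_{n'}$ is linear. In both cases,
$$\|\Delta_k\|_r+\tfrac kn\|\Delta_k'\|_r\le C(k/n)^{1/r}\rho(k/n)A_k.$$
Now $\omega_r(\Delta_k,h)\le\min(2\|\Delta_k\|_r,h\|\Delta_k'\|_r)$. By (1), the ratio $\rho(yh)/\rho(h)$ is at most $y^{1/2-b}$ for $y\le1$, and at most $y^{1/2}$ for $y\ge1$. With $c=\min(\frac12-b,\frac12-\frac1r)$, we get
$$\frac{\omega_r(W_n,h)}{h^{1/r}\rho(h)}\le C\sum_k\min\Big(\frac k{nh},\frac{nh}k\Big)^cA_k\le C\max_{k\le n\delta}A_k+C\Big(\frac h\delta\Big)^c\max_{k>n\delta}A_k.$$
Consequently,
$$\lim_{h_0\to0}\limsup_n\mathbb P\Big(\sup_{h\le h_0}\frac{\omega_r(W_n,h)}{h^{1/r}\rho(h)}>\varepsilon\Big)=0.$$
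Moreover $\|W_n\|_r\le C\max_kA_k$ is bounded in probability. Tightness follows from the Arzelà–Ascoli theorem if $r=\infty$, and from the Kolmogorov–Riesz theorem otherwise. The finite-dimensional distributions identify the limit. ∎

**Lemma 6.** *Let $F,J\ge0$ be functions on $(0,1)$ with $F\in L^p$ and $x^p\,\mathrm{Leb}\{J>x\}\to0$ as $x\to\infty$. Suppose that*
$$\mathbb P(|S_k|>x)\le\mathrm{Leb}\{\sqrt k\,F>x\}+k\,\mathrm{Leb}\{J>x\}\qquad(k\in\mathbb D,\ x>0).$$
*Then (3) holds for $\rho(h)=h^\alpha$ and all $p<r\le\infty$.*

*Proof.* Since $\varphi_\infty\le\varphi_r$, we may assume $r<\infty$. Here $\psi(t)=t^{1/p}$. With $G=(F/\varepsilon)^p$, the sum in (3) is at most
$$\int_0^1\sum_{k\in\mathbb D,\,k\le n\delta}\frac nk\min\Big(1,\frac{Gk}n\Big)^{r/p}+n\sum_{k\in\mathbb D}\int_0^1\varphi_r\Big(\frac J{\varepsilon k^\alpha n^{1/p}}\Big).$$
Summing geometric series bounds the first term by $C\int_0^1\min(G,\delta^{r/p-1}G^{r/p})$, which tends to $0$ with $\delta$. Next, by dominated convergence,
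$$\int_0^1\varphi_r(J/x)=\int_0^1ry^{r-1}\,\mathrm{Leb}\{J>xy\}\,dy=o(x^{-p}).$$
So the second term is $o(1)\sum_{k\in\mathbb D}k^{-\alpha p}=o(1)$ as $n\to\infty$. ∎

### A martingale bound that is linear in the quantile function

For $0<v\le1$ put
$$\|Y\|_{(v)}=\frac1v\int_0^vQ_Y=\frac1v\sup\{\mathbb E(|Y|\phi):0\le\phi\le1,\ \mathbb E\phi\le v\}.$$
This is a norm, and $Q_Y(v)\le\|Y\|_{(v)}\le v^{-1/q}\|Y\|_q$ for $q\ge1$.

Let $\kappa(s)=\sqrt s$ for $s\le1$, and $\kappa(s)=\sqrt{1+\log s}$ for $s\ge1$. For nonincreasing $f\ge0$ define
$$\mathcal K_vf=\frac1v\int_0^1f(u)\,\kappa'(u/v)\,du=\int_0^\infty\kappa\big(\mathrm{Leb}\{f>x\}/v\big)\,dx.$$
This quantity is countably additive in $f$ and nonincreasing in $v$.

Put $N_v(Y)=\mathcal K_vQ_Y$. As $\kappa'$ decreases, $N_v$ is a positive mixture of the norms $\|\cdot\|_{(t)}$, so it is subadditive. Furthermore,
$$\|Y\|_{(v)}\le N_v(Y),\qquad\|Y\|_2\le N_1(Y).\tag{4}$$
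The first inequality holds because $\kappa(s)\ge\min(s,1)$. The second is the case $q=2$ of
$$\|f\|_q\le\int_0^1f(u)\,d(u^{1/q})\qquad(f\ge0\text{ nonincreasing}),\tag{5}$$
which is Minkowski's inequality applied to $f=\int_0^\infty\mathbf 1_{f>x}\,dx$. This decomposition into level sets, standard in interpolation theory [BS], also gives the next lemma.

**Lemma 7.** *If $d_1,\dots,d_k$ are identically distributed martingale differences, then*
$$\|d_1+\dots+d_k\|_{(v)}\le6\sqrt k\,N_v(d_1).$$

*Proof.* Let $(\mathcal G_j)$ be the filtration. Put $y_{j,x}=\operatorname{sgn}(d_j)\mathbf 1_{|d_j|>x}$ and $d_{j,x}=y_{j,x}-\mathbb E(y_{j,x}\mid\mathcal G_{j-1})$. Then $d_j=\int_0^\infty d_{j,x}\,dx$.

For $q\ge2$, martingale differences satisfy $\|\sum e_j\|_q^2\le(q-1)\sum\|e_j\|_q^2$ [R2]. With $s=\mathbb P(|d_1|>x)/v$, this gives
$$\Big\|\sum_jd_{j,x}\Big\|_{(v)}\le2\sqrt{k(q-1)}\,s^{1/q}.$$
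Take $q=2$ if $s\le1$, and $q=2+\log s$ otherwise. The right side is then at most $2e\sqrt k\,\kappa(s)$. Integrate in $x$. ∎

**Lemma 8.** *Let $\rho$ be admissible and let $f$ satisfy $(M_\rho)$. For every $\varepsilon>0$ there is an integrable $H:(0,1)\to[1,\infty)$ such that $\mathcal K_vf\le\varepsilon\,\psi(H(v))$ for all $v\in(0,1)$.*

*Proof.* It suffices to obtain $\mathcal K_vf\le C\psi(H(v))$ with $C$ depending only on $\rho$, and to apply this to $Cf/\varepsilon$.

The function $G=\max(1,\Psi\circ f)$ is nonincreasing and integrable. Fix $\gamma>1$ with $b\gamma<1/2$, and set
$$w(x)=\min(x^\gamma,x^{1/2}),\qquad H(v)=\sup_{0<u<1}G(u)\,w(u/v).$$
Then $H$ is nonincreasing and $H\ge G\ge1$. For $u/2<u'<u$ we have $G(u)w(u/v)\le2^\gamma G(u')w(u'/v)$. Hence
$$H(v)\le C\int_0^1G(u)\,w(u/v)\,\frac{du}u.$$
Since $\int_0^\infty w(u/v)\,dv=(2+\frac1{\gamma-1})u$, the function $H$ is integrable, and so everywhere finite.

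By the definition of $\Psi$, for every $\Lambda>0$,
$$f(u)\le g(t)/\sqrt\Lambda\qquad\text{whenever }t\ge\log G(u)+\Lambda.\tag{6}$$
Fix $v$, put $s=\log H(v)$, and write $u=ve^y$.

If $y\le0$, then $\log G(u)\le s+\gamma|y|$. Using (6) with $\Lambda=1$, and $\theta\le b$, we get
$$f(ve^y)\le g(s)\,e^{b(1+\gamma|y|)}.$$

If $0<y<\log(1/v)$, then $0\le\log G(u)\le s-y/2$. Take $\Lambda=1/\theta(s)$. By (1), we have $g(s+x)\le g(s)e^{Kx/\Lambda}$ for $x\ge0$, and $g(s-x)\le g(s)e^{-x/(K\Lambda)}$ for $0\le x\le s$. Treating the cases $y/2\le\Lambda$ and $y/2>\Lambda$ separately, (6) gives
$$f(ve^y)\le\frac{g(s+\Lambda-y/2)}{\sqrt\Lambda}\le e^{K+1}g(s)\,\frac{e^{-y/(2K\Lambda)}}{\sqrt\Lambda}.$$

Combining the two bounds,
$$\mathcal K_vf=\frac12\int_{-\infty}^0f(ve^y)e^{y/2}\,dy+\frac12\int_0^{\log(1/v)}\frac{f(ve^y)}{\sqrt{1+y}}\,dy\le\Big(\frac{e^b}{1-2b\gamma}+\frac{e^{K+1}}2\sqrt{2\pi K}\Big)g(s).$$
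Finally, $g(s)=\psi(H(v))$. ∎

## 4. Sufficiency in Theorem 1, Theorem 3 and Corollary 4

Suppose that some $f$ satisfying $(M_\rho)$ obeys
$$\|S_k\|_{(v)}\le C\sqrt k\,\mathcal K_vf\qquad(k\in\mathbb D,\ 0<v<1).\tag{7}$$
Given $\varepsilon>0$, Lemma 8 provides an integrable $H$ with $Q_{S_k}(v)\le\varepsilon\sqrt k\,\psi(H(v))$. For $r=\infty$, the sum in (3) is therefore at most
$$\sum_{k\in\mathbb D,\,k\le n\delta}\frac nk\,\mathrm{Leb}\{H>n/k\}\le2\int_0^1H\,\mathbf 1_{H>1/\delta},$$
which tends to $0$ with $\delta$. If $\rho(h)=h^\alpha$, Lemma 6 with $F=\varepsilon H^{1/p}$ and $J=0$ gives (3) for all $r>p$. Lemma 8 also shows that $\mathcal K_1f<\infty$.

By Lemma 5, it remains in each case to verify (7) and a hypothesis of the Fact.

**Proof of (a)⇒(b) in Theorem 1.** We have $S_k=\sum_i\sum_{t=1}^k(P_iX)\circ T^t$ in $L^2$. Each inner sum is a sum of identically distributed martingale differences. Lemma 7 gives
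$$\|S_k\|_{(v)}\le6\sqrt k\sum_i\mathcal K_vQ_i=6\sqrt k\,\mathcal K_vZ.$$
By (4), $\sum_i\|P_iX\|_2\le\mathcal K_1Z<\infty$. ∎

**Proof of Theorem 3.** We use a dyadic martingale decomposition in the spirit of [PU]. For a dyadic block $I=(a,c]$, put $M_I=(E_c-E_a)S_I$ and $R_I=S_I-M_I$. Then $R_I$ has the law of $R_{|I|}$.

If $|I|=1$, let $D_I=M_I=X_c-R_I$. Otherwise let $I',I''$ be the halves of $I$, and put
$$D_I=M_I-M_{I'}-M_{I''}=R_{I'}+R_{I''}-R_I.$$
The variable $D_I$ is $\mathcal F_c$-measurable and $E_aD_I=0$. So the $D_I$ with a given length are identically distributed martingale differences. By telescoping,
$$S_{2^m}=R_{2^m}+\sum_{j=0}^m\ \sum_{I\subset(0,2^m],\,|I|=2^j}D_I.$$
Subadditivity gives $N_v(D_{(0,1]})\le N_v(X)+N_v(R_1)$, and $N_v(D_{(0,2^j]})\le2N_v(R_{2^{j-1}})+N_v(R_{2^j})$ for $j\ge1$. By Lemma 7 and (4),
$$\|S_{2^m}\|_{(v)}\le N_v(R_{2^m})+6\sum_{j=0}^m2^{(m-j)/2}N_v(D_{(0,2^j]})\le C\,2^{m/2}\,\mathcal K_v\widetilde Z.$$
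Finally, $\sum_j2^{-j/2}\|R_{2^j}\|_2\le\mathcal K_1\widetilde Z<\infty$. ∎

**Proof of Corollary 4.** Let $A(u)=\#\{i\ge0:a_i>u\}$. The hypothesis implies $\sqrt A\,Q_X\in L^p$. Conditional expectation contracts $\|\cdot\|_{(t)}$, so
$$\int_0^tQ_{E_0X_i}\le\min\Big(\int_0^tQ_X,\ \|E_0X_i\|_1\Big)\le4\int_0^{t\wedge a_i}Q_X.$$
Here $R_k=E_0S_k$, and hence $\int_0^tQ_{R_k}\le4\int_0^t\min(k,A)\,Q_X$. Since $\sum_j2^{-j/2}\min(2^j,A)\le7\sqrt A$, we obtain $\int_0^t\widetilde Z\le29\int_0^t\sqrt A\,Q_X$ for all $t$. The Hardy–Littlewood–Pólya majorization inequality gives $\widetilde Z\in L^p$, and Theorem 3 applies. ∎

## 5. Proof of Theorem 2

Fix $q>p$. For nonincreasing $f\ge0$, extended by $0$ on $[1,\infty)$, put
$$\mathcal Lf(v)=\int_0^1f(vy)\,d(y^{1/2})+f(v)+\int_1^\infty f(vy)\,d(y^{1/q}).$$
The function $y^{-1/p}$ is integrable against both measures, because $2<p<q$. Minkowski's inequality therefore gives $\mathcal L\Sigma\in L^p$. Also, $v^{1/p}\mathcal LZ(v)$ is bounded, and it tends to $0$ as $v\to0$ by dominated convergence. Hence $x^p\,\mathrm{Leb}\{\mathcal LZ>x\}\to0$.

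For any $Y$, applying (5) to $Q_Y\mathbf 1_{(0,v)}$ and to $\min(Q_Y,Q_Y(v))$ yields
$$v^{-1/2}\|Y\mathbf 1_{|Y|>Q_Y(v)}\|_2+v^{-1/q}\|Y\mathbf 1_{|Y|\le Q_Y(v)}\|_q\le\mathcal LQ_Y(v).\tag{8}$$

Fix $i,k,v$. Write $d=P_iX$, $\sigma=\sigma_i$, $s=Q_\sigma(v)$ and $z=Q_d(v/k)$. Split $d$ into three martingale differences:
$$d^{(1)}=\mathbf 1_{\sigma>s}\,d,\qquad d^{(2)}=\mathbf 1_{\sigma\le s}\,P_i(d\mathbf 1_{|d|>z}),\qquad d^{(3)}=\mathbf 1_{\sigma\le s}\,P_i(d\mathbf 1_{|d|\le z}).$$
Let $S_k(Y)=\sum_{t=1}^kY\circ T^t$. By orthogonality,
$$\|S_k(d^{(1)})\|_2=\sqrt k\,\|\sigma\mathbf 1_{\sigma>s}\|_2,\qquad\|S_k(d^{(2)})\|_2\le\sqrt k\,\|d\mathbf 1_{|d|>z}\|_2.$$
The Burkholder–Rosenthal inequality [B] states that martingale differences satisfy
$$\Big\|\sum e_j\Big\|_q\le C_q\Big\|\sum\mathbb E(e_j^2\mid\mathcal G_{j-1})\Big\|_{q/2}^{1/2}+C_q\Big(\sum\|e_j\|_q^q\Big)^{1/q}.$$
The conditional variance of $d^{(3)}$ is at most $\sigma^2\mathbf 1_{\sigma\le s}$, so
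$$\|S_k(d^{(3)})\|_q\le C\sqrt k\,\|\sigma\mathbf 1_{\sigma\le s}\|_q+Ck^{1/q}\|d\mathbf 1_{|d|\le z}\|_q.$$
Multiply the two $L^2$ bounds by $v^{-1/2}$ and the $L^q$ bound by $v^{-1/q}$. Apply (8) to $\sigma$ at $v$, and to $d$ at $v/k$. This gives
$$\|S_k(d)\|_{(v)}\le C\sqrt k\,\mathcal LQ_\sigma(v)+C\,\mathcal LQ_d(v/k),$$
with $C$ depending only on $q$. Summing over $i$,
$$Q_{S_k}(v)\le C\sqrt k\,\mathcal L\Sigma(v)+C\,\mathcal LZ(v/k).$$
Thus Lemma 6 applies with $F=2C\mathcal L\Sigma$ and $J=2C\mathcal LZ$.

By (5) and Hölder's inequality, $\sum_i\|P_iX\|_2=\sum_i\|\sigma_i\|_2\le\int_0^1\Sigma\,d(u^{1/2})<\infty$. The Fact and Lemma 5 complete the proof. ∎

## 6. Necessity in Theorem 1

The implication (b)⇒(c) is clear. Suppose that (a) fails, and fix $\varepsilon>0$ with $\int_0^1\Psi(Z/\varepsilon)=\infty$. We allow $Z$ to take the value $\infty$. We construct an ergodic example that is not tight in $\mathcal H_\rho$. By the embedding, this also settles the Besov case.

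As in [LV, G1], we multiply independent signs by an independent amplitude process. Our amplitude stays constant over cycles whose lengths are tuned to $Z$. Let $(\zeta_j)_{j\in\mathbb Z}$ be i.i.d. symmetric signs, and let $\mathcal N$ be standard normal.

**Step 1: one cycle.** Define
$$V_k(u)=\sum_{j=1}^kc_{k,j}(u)\,\zeta_j,\qquad c_{k,j}(u)=\sum_{t=1}^kQ_{j-t}(u).$$
For each $u$ we have $\sum_iQ_i(u)^2\le u^{-1}\sum_i\int_0^1Q_i^2<\infty$. By Cauchy–Schwarz, $\max_jc_{k,j}(u)=o(\sqrt k)$.

Also $c_{k,j}(u)\le Z(u)$, and $c_{k,j}(u)\ge\sum_{|i|\le M}Q_i(u)$ when $M<j\le k-M$. Hence $k^{-1}\sum_jc_{k,j}(u)^2\to Z(u)^2\in[0,\infty]$. Lindeberg's theorem gives, for every $x>0$,
$$\mathbb P(|V_k(u)|>x\sqrt k)\longrightarrow\mathbb P(Z(u)|\mathcal N|>x).\tag{9}$$

**Step 2: the cycle lengths.** Put
$$\pi(u,t)=t\,\mathbb P(Z(u)|\mathcal N|>\varepsilon\psi(t)).$$
There is $c>0$ such that $\mathbb P(|\mathcal N|>y)\ge ce^{-y^2}$ for all $y\ge0$. Also $\pi(u,\lfloor t\rfloor)\ge\pi(u,t)/2$ for $t\ge1$. Therefore
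$$\sup_{t\in\mathbb N}\pi(u,t)\ge\tfrac c2\,\Psi(Z(u)/\varepsilon).$$
The right side is nonincreasing, so its integral over every interval $(0,a)$ is infinite. Since $\pi(u,t)\le t$, the same is true of $\sup_{t\in\mathbb N,\,t\ge m}\pi(u,t)$, for each $m$.

Set $u_0=1/2$. By monotone convergence, we can choose inductively $0<u_m<u_{m-1}/2$ and integers $t_m\ge m$ such that, with $U_m=[u_m,u_{m-1})$,
$$\int_{U_m}\ \max_{t\in\{m,\dots,t_m\}}\pi(u,t)\,du\ge2.$$
For $u\in U_m$, let $t(u)$ be the least maximizer. By (9) and bounded convergence, there is a multiple $n_m$ of $t_m!$ so large that, with $\ell(u)=n_m/t(u)$,
$$\int_{U_m}\frac{n_m}{\ell(u)}\,\mathbb P\Big(|V_{\ell(u)}(u)|>\varepsilon\sqrt{n_m}\,\rho\big(\ell(u)/n_m\big)\Big)\,du\ge1.\tag{10}$$
Here we used $\sqrt{n_m}\,\rho(\ell(u)/n_m)=\sqrt{\ell(u)}\,\psi(t(u))$.

Put $\ell=1$ on $[1/2,1)$. This defines a measurable function $\ell:(0,1)\to\mathbb N$, and $\mu:=(\int_0^1du/\ell(u))^{-1}$ lies in $[1,2]$.

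**Step 3: the process.** Consider the following Markov chain on the pairs $(u,a)$ with $0<u<1$ and $a\in\{1,\dots,\ell(u)\}$. If $a<\ell(u)$, it moves to $(u,a+1)$. Otherwise it moves to $(u',1)$, where $u'$ is drawn afresh with density $\mu/\ell(u')$.

The probability measure with density $1/\ell(u)$, with respect to Lebesgue measure times counting measure, is invariant. Take the two-sided stationary chain, independent of the signs, and let $\xi_j$ be its first coordinate at time $j$. Each $\xi_j$ is uniform on $(0,1)$.

A *cycle* is a time interval on which the chain runs from $(u,1)$ to $(u,\ell(u))$, and $u$ is its *label*. Let $I_1,I_2,\dots$ be the successive cycles that start at positive times. Their labels are i.i.d., and their mean length is $\mu\le2$. The chain is regenerative, hence ergodic. Its product with the Bernoulli shift of the signs is therefore ergodic too.

Let $\mathcal F_j$ be generated by the whole chain and by $\zeta_i$, $i\le j$. Define
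$$X=\sum_iQ_i(\xi_i)\,\zeta_i.$$
Then $X$ is regular, and $P_iX=Q_i(\xi_i)\zeta_i$ has quantile function $Q_i$.

**Step 4: failure of tightness.** For a cycle $I$, write
$$S_I=\sum_{j\in\mathbb Z}\zeta_j\sum_{t\in I}Q_{j-t}(\xi_j)=S_I^{\rm in}+S_I^{\rm out},$$
where $S_I^{\rm in}$ collects the terms with $j\in I$. Given the chain, the variables $S_I^{\rm in}$ are independent. For a cycle with label $u$, the variable $S_I^{\rm in}$ has the law of $V_{\ell(u)}(u)$.

Fix $m$ and put $n=n_m$. Call a cycle $I$ *good* if its label lies in $U_m$ and $|S_I^{\rm in}|>\varepsilon\sqrt n\,\rho(|I|/n)$. A good cycle has $|I|/n\le1/m$. The events $\{I_l\text{ is good}\}$ are independent. By (10), each has probability at least $\mu/n\ge1/n$.

Let $\Gamma_l$ be the event that $I_l$ is the first good cycle. Condition on the chain and reverse all the signs in $I_l$. This preserves the conditional law, the event $\Gamma_l$ and the variable $S_{I_l}^{\rm out}$, while it changes the sign of $S_{I_l}^{\rm in}$. Since $\max(|y+x|,|y-x|)\ge|x|$,
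$$\mathbb P\big(\Gamma_l\cap\{|S_{I_l}|\ge|S_{I_l}^{\rm in}|\}\big)\ge\tfrac12\mathbb P(\Gamma_l).$$
Sum over $l\le n/4$. By the law of large numbers, all these cycles lie in $(0,n]$ with probability tending to $1$ as $m\to\infty$. Therefore
$$\liminf_{m\to\infty}\mathbb P\Big(\sup_{h\le1/m}\frac{\omega_\infty(W_{n_m},h)}{\rho(h)}>\varepsilon\Big)\ge\frac{1-e^{-1/4}}2>0.$$
On a compact subset of $\mathcal H_\rho$, the ratio $\omega_\infty(x,h)/\rho(h)$ tends to $0$ uniformly as $h\to0$. Hence $(W_n)$ is not tight, and (c) fails. ∎

## 7. The improvements are strict

**Example 1: (2) holds, while (H) and (MW) both fail.** Let the $\xi_j$ be i.i.d. uniform on $(0,1)$ and independent of the signs $\zeta_j$. Use the natural filtration of $(\xi_j,\zeta_j)$. Given a nonnegative sequence $(c_i)\in\ell^p$ and distinct positive integers $m_i$, put
$$X=\sum_{i\ge1}c_i\,2^{i/p}\,\mathbf 1\{\xi_{-m_i}<2^{-i}\}\,\zeta_{-m_i}.$$
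Then $\|P_{-m_i}X\|_p=c_i$. By Young's convolution inequality,
$$\int_0^1Z^p=\frac12\sum_{j\ge1}\Big(\sum_{i\le j}c_i\,2^{-(j-i)/p}\Big)^p\le C\sum_ic_i^p<\infty.$$
So (2) holds for every such sequence of norms.

Now take $c_i=1/i$ and $m_i=2^{4^i}$. Then (H) fails. All coefficients of the signs are nonnegative, so for $k\le m_i$,
$$\|R_k\|_2\ge\sqrt k\,\|P_{-m_i}X\|_2\ge\sqrt k\,2^{-i/2}/i.$$
Thus $\sum_j2^{-j/2}\|R_{2^j}\|_2\ge4^i2^{-i/2}/i$ for every $i$. Hence (MW) fails, even in $L^2$.

**Example 2: Theorem 3 applies, while (MW) fails.** Cut $\mathbb Z$ into intervals by a stationary renewal process, and give the intervals independent symmetric signs. Let $X_t$ be the sign of the interval containing $t$. Let $\mathcal F_0$ be generated by the renewal process and by $X_t$, $t\le0$.

Let $\tau$ be the number of positive integers in the interval containing $0$. Then $R_k=X_0\min(k,\tau)$, so $\widetilde Z\le1+7\sqrt{Q_\tau}$. Choose the renewal law so that $\mathbb P(\tau\ge k)\asymp k^{-p/2}(\log k)^{-2}$. Then $\mathbb E\tau^{p/2}<\infty$, and so $\widetilde Z\in L^p$. However, $2^{-j/2}\|R_{2^j}\|_p\ge c\,j^{-2/p}$, which is not summable.
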